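# Variance and Covariance Inequalities for a Truncated Normal Vector via Rescaling and Log-concavity

Claude

*Autonomous unpublished manuscript*

*Abstract*: Suppose a normal vector with independent, centered components is conditioned to lie in a Euclidean ball about the origin. R. Mukerjee and S.H. Ong [arXiv:1311.6018] proved a variance inequality and a covariance inequality for its squared components, by showing that positive linear combinations of independent chi-square variates have log-concave distribution functions. We give short, self-contained proofs of all three results. Log-concavity is obtained by maximizing a ratio and rescaling once, without differentiation, induction or any inequality of the Brunn–Minkowski type. Each moment inequality then follows by taking one expectation, the variance inequality in a sharper form.

*Key words*: Chi-square distribution; kurtosis; self-decomposability; size biasing; spherical truncation.

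*AMS Subject Classifications*: 60E15, 62E15.

## 1. Introduction

Consider independent normal variates $X_1,\ldots,X_v$, $v\ge1$, with mean zero and positive variances $\lambda_1,\ldots,\lambda_v$. Fix $\rho>0$, and let the subscript $\rho$ indicate conditioning on the event $X_1^2+\cdots+X_v^2<\rho$. The variance and covariance inequalities of the title are

$$\mathrm{var}_\rho(X_n^2)\le 2\lambda_nE_\rho(X_n^2),\quad 1\le n\le v,\qquad \mathrm{cov}_\rho(X_n^2,X_m^2)\le0,\quad 1\le n\ne m\le v. \tag{1.1}$$

They arose in [4], in the convergence analysis of an iterative scheme that recovers the $\lambda_n$ from truncated second moments. After partial results in [3], Mukerjee and Ong [2] established them in full. Their main theorem states that the cumulative distribution function (cdf) of a positive linear combination of independent chi-square variates is log-concave. Its proof in [2] combines a series for the cdf, a delicate induction on the coefficients and the Cauchy–Binet formula. Two likelihood ratio arguments, with a separate calculation for $v=1$, then lead to (1.1).

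The log-concavity theorem can also be deduced from general results. For integer degrees of freedom (df), it is derived in [3, Proposition 2.1] from Prékopa's inequality for log-concave measures [5]. One may instead apply the convolution theorem for increasing hazard rates [1], which rests on total positivity, to the negatives of the summands. The route closest to ours goes through Yamazato's analysis [9] of self-decomposable densities on the half-line, which are log-concave up to the mode and nonincreasing thereafter; see [7] for a recent use of this kind. These deductions are brief, but each leaves the real work to the theorem quoted.

We prove the log-concavity theorem and (1.1) without any of these results. For the theorem, we use the fact that multiplying a chi-square variate by a constant greater than 1 has the same effect on its distribution as adding an independent nonnegative variate. This is classical [6] and needs only the binomial series. Given this fact, the argument comes down to the single line (4.4), which we have not seen elsewhere. Sections 2 and 3 derive (1.1) from the theorem, treating all $v$ alike, and yield the stronger bound $\mathrm{var}_\rho(X_n^2)\le2\{E_\rho(X_n^2)\}^2$. The theorem is proved in Section 4, which does not depend on the earlier sections.

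## 2. Proof of variance inequality

Before conditioning, the variates $Y_n=X_n^2/\lambda_n$ are independent chi-squares with 1 df. Let $H$ be the cdf of $U=\sum_{n=1}^v\lambda_nY_n$, so that $H(x)=0$ for $x\le0$, and put

$$R(t)=H(\rho-t)/H(\rho),\qquad t\ge0.$$

Then $0\le R\le1$. Moreover,

$$R(t+t')\le R(t)R(t'),\qquad t,t'\ge0. \tag{2.1}$$

For $t'\ge\rho$, both sides vanish. For $t'<\rho$, this is inequality (4.1) of Theorem 1 below, with $b=\rho$ and $x=\rho-t'$.

We next express the truncated moments through $R$, by the standard size-biasing device of raising the df (compare [8]). Writing $g_j$ for the chi-square density with $j$ df, we have $g_1(y)=(2\pi y)^{-1/2}e^{-y/2}$ and

$$y\,g_1(y)=g_3(y),\qquad y^2g_1(y)=3g_5(y),\qquad y>0. \tag{2.2}$$

Let $T$ and $T'$ be chi-square variates with 2 df, independent of each other and of $Y_1,\ldots,Y_v$. Then $g_3$ and $g_5$ are the densities of $Y_n+T$ and $Y_n+T+T'$. Absorbing the factor $y_n$, or $y_n^2$, into the joint density of $Y_1,\ldots,Y_v$ by means of (2.2), we obtain

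$$E_\rho(Y_n)=\frac{P(U+\lambda_nT<\rho)}{H(\rho)}=E\{R(\lambda_nT)\}, \tag{2.3}$$

$$E_\rho(Y_n^2)=\frac{3P(U+\lambda_nT+\lambda_nT'<\rho)}{H(\rho)}=3E\{R(\lambda_nT+\lambda_nT')\}. \tag{2.4}$$

Since $T$ and $T'$ are independent, (2.1), (2.3) and (2.4) give $E_\rho(Y_n^2)\le3\{E_\rho(Y_n)\}^2$. Also, $E_\rho(Y_n)\le1$ by (2.3). Hence

$$\mathrm{var}_\rho(X_n^2)\le2\{E_\rho(X_n^2)\}^2\le2\lambda_nE_\rho(X_n^2), \tag{2.5}$$

which contains the first inequality in (1.1).

## 3. Proof of covariance inequality

Let $n\ne m$. Apply the first identity in (2.2) to both the $n$th and the $m$th coordinate. By (2.1) and (2.3),

$$E_\rho(Y_nY_m)=E\{R(\lambda_nT+\lambda_mT')\}\le E\{R(\lambda_nT)\}\,E\{R(\lambda_mT')\}=E_\rho(Y_n)E_\rho(Y_m). \tag{3.1}$$

Multiplication by $\lambda_n\lambda_m$ gives the second inequality in (1.1).

## 4. The log-concavity theorem

**Theorem 1.** *Let $H$ be the cdf of $U=\sum_{i=1}^sa_iV_i$, where $a_1,\ldots,a_s>0$ and $V_1,\ldots,V_s$ are independent chi-square variates with arbitrary positive df. Then*

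$$\frac{H(x-t)}{H(x)}\le\frac{H(b-t)}{H(b)},\qquad 0<x\le b,\quad t\ge0, \tag{4.1}$$

*and $H$ is log-concave over $(0,\infty)$.*

*Proof.* The variate $U$ is positive and has a density that is positive on $(0,\infty)$. Thus $H$ is continuous, vanishes on $(-\infty,0]$, and is strictly increasing on $[0,\infty)$. The two sides of (4.1) are equal if $t=0$ or $t\ge b$, so fix $0<t<b$.

Step 1 (Maximizing the ratio): The ratio $H(x-t)/H(x)$ is continuous on $(0,b]$, zero on $(0,t]$ and positive on $(t,b]$. It therefore attains its maximum $\kappa$ over $(0,b]$ at some $u\in(t,b]$. Consequently,

$$H(x-t)\le\kappa H(x)\ \text{ for all real }x\le b,\qquad H(u-t)=\kappa H(u), \tag{4.2}$$

where the inequality reads $0\le0$ for $x\le0$. To prove (4.1), it suffices to show that $u=b$.

Step 2 (Rescaling): Suppose $u<b$, and put $\theta=b/u>1$. By Lemma 1 below, $\theta U$ is distributed as $U+W$ for some $W\ge0$ independent of $U$. In terms of $H$, this says that

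$$H(x/\theta)=E\{H(x-W)\}\quad\text{for all real }x. \tag{4.3}$$

Use (4.3) at $b-t$, then (4.2) at $b-W\le b$, and then (4.3) at $b$. This gives

$$H(u-t/\theta)=E\{H(b-W-t)\}\le\kappa E\{H(b-W)\}=\kappa H(u)=H(u-t). \tag{4.4}$$

But $u-t/\theta>u-t>0$, so (4.4) contradicts the strict monotonicity of $H$. Hence $u=b$, and (4.1) holds.

Step 3 (Conclusion): For $0<t<x$, the choice $b=x+t$ in (4.1) yields $H(x-t)H(x+t)\le\{H(x)\}^2$. Thus $\log H$ is midpoint concave on $(0,\infty)$. Being continuous, it is concave. □

It remains to verify the property used in Step 2, known as self-decomposability. The expansion below is the negative binomial mixture of Robbins and Pitman [6], which also underlies the series in [2]. We need only that its coefficients are nonnegative and sum to 1.

**Lemma 1.** *Let $U$ be as in Theorem 1 and let $\theta>1$. Then $\theta U$ has the same distribution as $U+W$, for some nonnegative $W$ independent of $U$.*

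*Proof.* First let $V$ be chi-square with $d$ df, so that $E(e^{-zV})=(1+2z)^{-d/2}$ for $z\ge0$. With $q=1-1/\theta\in(0,1)$, we have $1+2\theta z=\theta(1+2z)\{1-q/(1+2z)\}$. The binomial series therefore gives

$$(1+2\theta z)^{-d/2}=(1+2z)^{-d/2}\sum_{j=0}^\infty p_j(1+2z)^{-j},\qquad p_j=\theta^{-d/2}\,\frac{\Gamma(d/2+j)}{\Gamma(d/2)\,j!}\,q^j>0. \tag{4.5}$$

Setting $z=0$ shows that $\sum_jp_j=1$. So the sum in (4.5) is the Laplace transform of a nonnegative variate which, with probability $p_j$, is chi-square with $2j$ df (and equals zero if $j=0$). By uniqueness of Laplace transforms, adding an independent copy of this variate to $V$ produces the distribution of $\theta V$.

Choose such a variate $W_i$ for each $V_i$, with all $2s$ variates independent. Then $W=\sum_{i=1}^sa_iW_i$ has the required property. □

**Remark 1.** Step 2 shows that $b$ is the only maximizer, so (4.1) is strict whenever $0<x<b$ and $0<t<b$. Hence $\log H$ is strictly concave, and (2.1) is strict for $t,t'\in(0,\rho)$. The pair $(\lambda_nT,\lambda_mT')$ falls in this range with positive probability, whether or not $n=m$, so both inequalities in (1.1) are strict. The constant 2 in (2.5) cannot be lowered, since all three members tend to $2\lambda_n^2$ as $\rho\to\infty$. □

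**Remark 2.** It is observed in [3, Section 2] that the inequality $(\log H)''(\rho)\le0$ bounds only a weighted sum of the variances and covariances in (1.1), and so does not imply the separate inequalities. Sections 2 and 3 show that log-concavity of this same function does imply them, when it is used over the whole interval $(0,\rho]$ in the form (2.1). □
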